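\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\DNC}{\mathrm{DNC}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Diagonally non-computable functions and random labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every Martin-L\"of random real computes a diagonally non-computable (DNC)
function, but some DNC functions compute no Martin-L\"of random real. Bienvenu
and Patey proved that every 2-random real computes such a function, even a
computably bounded one, by interleaving bushy tree forcing with a fireworks
argument. We give a short proof which uses neither bushy tree forcing nor
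Kolmogorov complexity. Put independent random labels on the nodes of a fixed
computable tree. The labels along any path form a DNC function, up to finitely
many errors, and the labels along a 1-generic path compute no Martin-L\"of
random real. The two other separations of Bienvenu and Patey follow in the same
way.
\end{abstract}

\section{Background}

\subsection{Probabilistic algorithms and DNC functions}

A class of sequences is \emph{negligible}, in the sense of Levin and
V'yugin~\cite{LV}, if the reals that compute one of its members form a null set.
A basic example of a non-negligible class is that of the \emph{diagonally
non-computable} functions, the total functions $f$ with $f(k)\neq\phi_k(k)$ for
every~$k$. For an oracle $X$ and a bound $h$, put
\[
\DNC^X_h=\{f\in\omega^\omega : f(k)<h(k)\text{ and }f(k)\neq\phi^X_k(k)
\text{ for all }k\},
\]
where $f(k)\neq\phi_k^X(k)$ counts as true if $\phi^X_k(k)$ is undefined. We
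omit $X$ when it is empty, and $h$ when no bound is imposed.

Ku\v cera~\cite{Kucera} showed that every Martin-L\"of random real computes a DNC
function. The converse fails, by work of Ambos-Spies, Kjos-Hanssen, Lempp and
Slaman~\cite{AKLS}; see also~\cite{GM,KM}. Bienvenu and
Patey~\cite[Theorems 1 and 2]{BPa} proved that the counterexamples form a
non-negligible class. We give a simpler proof of their theorem, in its
relativized form and with an explicit meaning for their hypothesis that $h$ grows
fast enough.

\begin{theorem}[Main theorem]\label{thm:main}
Let $h$ satisfy $h(k)\geq 2$ for all $k$ and $h(k)\geq 2^{4\cdot 6^k}$ for almost
all~$k$. Let $X$ be any real, and let $Z$ be $X$-random and 2-random. Then $Z$
computes some $f\in\DNC^X_h$ that computes no Martin-L\"of random real.
\end{theorem}

The unrelativized theorem is the case $X=\emptyset$. The only earlier proof we
know is the original one, on which the extension to Demuth randomness by Bienvenu
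and Porter~\cite{BPo} also relies. It builds $f$ by a random walk. For each Turing
functional and each deficiency constant, a strategy guesses whether a certain set
is big or small in the sense of bushy trees, and may confine the walk to a
subtree. A hierarchy of bushiness functions keeps these strategies from harming
one another, and leads to a bound $h$ that grows like a tower of exponentials.

In the proof below, all candidate values of $f$ are drawn in advance and written
on a tree, and $f$ is read along an arbitrary 1-generic path. No strategies have to
be designed or reconciled, and the calculus of big and small sets gives way to one
estimate on independent trials (Claim~\ref{cl:bad}). The only result on randomness
that we use without proof is Solovay's effective Borel--Cantelli lemma.

Several ingredients are old. Avoiding $\phi_k(k)$ by a random choice is
Ku\v cera's idea. Computing a generic from a random oracle is due to
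Kurtz~\cite{Kurtz} and Kautz~\cite{Kautz}. That a popular output of a functional
can be found effectively, and is therefore not random, is also the source of
non-randomness in~\cite{BPa}. Two further results are close in spirit.
Kjos-Hanssen~\cite{KH} combined random trees with bushy trees to find, in almost
every set, an infinite subset computing no Martin-L\"of random real.
Ravishankar~\cite[Lemma 3.1]{Rav} used finite extensions and a theorem of
Barmpalias and Wang~\cite{BW} to enumerate any weakly 2-random set without
computing a Martin-L\"of random real. Neither result makes the object constructed
computable from the random set. What we believe to be new is the labelled tree and
the argument of Claims~\ref{cl:bad} and~\ref{cl:generic}, for which 1-genericity
is enough.

\subsection{Notation and terminology}

Strings are finite sequences of natural numbers. We write $|\sigma|$ for the length
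of $\sigma$, $\sigma i$ for $\sigma$ followed by $i$, and $\tau\succeq\sigma$ if
$\tau$ extends $\sigma$, possibly with equality. The prefix of $f$ of length $k$ is
$f\uh k$. A Turing functional is a computable map $\sigma\mapsto\Gamma^\sigma$ on
strings which preserves $\succeq$, and $\Gamma^f=\bigcup_k\Gamma^{f\uh k}$.

A real is an element of $2^\omega$, an event is a measurable set of reals, and
$\Pr$ is the fair-coin measure. A real is \emph{$X$-random} if it is Martin-L\"of
random relative to $X$, and \emph{2-random} if it is $\emptyset'$-random.

\begin{lemma}[Effective Borel--Cantelli]\label{lem:bc}
Let $(E_n)$ be events with $\sum_n\Pr(E_n)<\infty$.
\begin{itemize}
\item[(a)] If they are uniformly $\Sigma^0_1(X)$, each $X$-random real lies in only
finitely many of them.
\item[(b)] If they are uniformly $\Sigma^0_2$, each 2-random real lies in only
finitely many of them.
\end{itemize}
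\end{lemma}

\begin{proof}
Part (a) is Solovay's lemma \cite[Section 6.2]{DH}, and (b) is a standard
consequence. Write $E_n=\bigcup_j P_{n,j}$ with $P_{n,j}$ uniformly $\Pi^0_1$.
Using $\emptyset'$, find clopen sets $C_{n,j}\supseteq P_{n,j}$ with
$\Pr(C_{n,j}\smallsetminus P_{n,j})\leq 2^{-n-j}$, and apply (a) to the events
$\bigcup_j C_{n,j}$.
\end{proof}

\subsection{A randomly labelled tree}

Let $q_k=2^{6^k}$, and consider the two trees
\[
T=\{\tau : \tau(k)<q_k^3\text{ for all }k<|\tau|\}
\quad\subseteq\quad
S=\{\sigma : \sigma(k)<q_k^4\text{ for all }k<|\sigma|\}.
\]
The number of strings of length $k$ in $S$ is $2^{4(6^k-1)/5}<q_k^{4/5}$, so
\begin{equation}\label{eq:sum}
\sum_{\tau\in T}\frac{1}{q_{|\tau|}}\ \leq\
\sum_{\sigma\in S}\frac{1}{q_{|\sigma|}}\ <\ \infty .
\end{equation}
By cutting a real $Z$ into disjoint finite blocks in a fixed computable way, we read
from it
\begin{itemize}
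\item a \emph{label} in $\{0,\dots,q_k^4-1\}$ for each node of $T$ of length $k+1$,
for every $k$;
\item a \emph{cap} $n_e\in\{1,\dots,2^e\}$ for each $e\in\N$.
\end{itemize}
Under $\Pr$, these numbers are independent and uniformly distributed. For
$\tau\in T$, let $L(\tau)\in S$ be the string of labels of
$\tau\uh 1,\tau\uh 2,\dots,\tau$. For an infinite path $G$ of $T$, let
$L(G)=\bigcup_k L(G\uh k)$.

\subsection{Generic paths and fireworks}

\begin{definition}[Generic path]
A path $G$ of $T$ is \emph{generic} if the following holds for every set
$W\subseteq T$ that is c.e.\ relative to $L$: if every prefix of $G$ has an
extension in $W$, then some prefix of $G$ is in $W$.
\end{definition}

This is ordinary 1-genericity relative to $L$, and the next lemma is a relativized
form of Kautz's theorem that 2-random reals compute 1-generic reals~\cite{Kautz}.
For completeness we include its usual `fireworks' proof,
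following~\cite{RS,BPa,BPo}. The caps are used only here.

\begin{lemma}[Kautz]\label{lem:kautz}
If $Z$ is 2-random, then $Z$ computes a generic path.
\end{lemma}

\begin{proof}
Let $(W_e)$ list the $L$-c.e.\ subsets of $T$, uniformly in $L$ and each one
infinitely often. For each $m$ we describe an algorithm. It keeps a current node
$\tau$ and a marker for each $e\geq m$, all initially at the root, and it visits each
$e\geq m$ infinitely often according to a fixed computable schedule. At stage $s$,
when visiting $e$, it does the following.
\begin{quote}
Replace $\tau$ by $\tau0$. If marker $e$ has moved fewer than $n_e$ times, and an
extension of its position enters $W_e$ within $s$ steps, move it to $\tau$. If this
was its $n_e$-th move, search for an extension of $\tau$ in $W_e$ and make it the
current node.
\end{quote}
If every search ends, the algorithm computes a path $G$ from $Z$. This path is
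generic: if all its prefixes have extensions in $W_e$, where $e\geq m$, then marker
$e$ keeps moving until its $n_e$-th move, and the ensuing search gives a prefix of
$G$ in $W_e$.

Let $F_{m,e}$ be the event that the $m$-th algorithm searches $W_e$ forever. Fix
the labels and all caps other than $n_e$, and suppose that $F_{m,e}$ occurs when
$n_e=n$. For any larger value of $n_e$, the run is the same up to the $n$-th move of
marker $e$. That move puts the marker on a node with no extension in $W_e$, so it
never moves again and the search in $W_e$ never starts. Hence $F_{m,e}$ occurs for
at most one value of $n_e$, and $\Pr(F_{m,e})\leq 2^{-e}$. These events are
uniformly $\Sigma^0_2$ and $\sum_m\sum_{e\geq m}2^{-e}<\infty$. By
Lemma~\ref{lem:bc}(b), for some $m$ none of them contains~$Z$.
\end{proof}

\section{Main result}

\subsection{Proof overview}

Our function will be $L(G)$ for a generic path $G$, corrected at finitely many
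places. The branching $q_k^3$ of $T$ is small compared with the number $q_k^4$ of
labels, so the forbidden value $\phi^X_k(k)$ eventually stops appearing on the tree.

On the other hand, the branching is large compared with the number $q_k$ of binary
strings of length $6^k$. Given the labels leading to a node $\tau$ of length $k$, the
labelled subtrees at its children are independent and identically distributed. If no
output of length $6^k$ is likely to be produced in such a subtree, then the first
child will produce none. If some output is likely, then we can find one effectively,
and some child will produce it. So whenever the first child produces any output of
this length, some child produces a predicted one. A generic path goes through a first
child infinitely often. If a functional computes a real from its labels, the path
therefore has infinitely many opportunities to produce a predicted output, and
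genericity makes it do so infinitely often.

\subsection{The formal proof}

Let $h$, $X$ and $Z$ be as in Theorem~\ref{thm:main}.

\begin{claim}\label{cl:dnc}
For every path $G$ of $T$, we have $L(G)(k)\neq\phi^X_k(k)$ for almost all $k$.
\end{claim}

\begin{proof}
For $\tau\in T$ of length $k$, the event that some child of $\tau$ has label
$\phi^X_k(k)$ is $\Sigma^0_1(X)$ uniformly in $\tau$, and has probability at most
$q_k^3/q_k^4=1/q_k$. Apply \eqref{eq:sum} and Lemma~\ref{lem:bc}(a).
\end{proof}

Fix a Turing functional $\Gamma$. Say that a node $\tau$ \emph{reaches} a binary
string $\rho$ if $\Gamma^{L(\tau')}\succeq\rho$ for some $\tau'\succeq\tau$ in $T$.
This is a $\Sigma^0_1$ event, uniformly in $\tau$ and $\rho$.

Let $\tau\in T$ and $\sigma\in S$ have length $k$, and condition on
$L(\tau)=\sigma$. Whether a child $\tau i$ reaches $\rho$ then depends only on the
labels of $\tau i$ and its extensions. These subtrees are disjoint, and their shape
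and label ranges depend only on $k$. So the $q_k^3$ events ``$\tau i$ reaches
$\rho$'' are conditionally independent, and their probability
\[
p(\sigma,\rho)=\Pr\big(\tau i\text{ reaches }\rho \bigm| L(\tau)=\sigma\big)
\]
depends on neither $i$ nor $\tau$. It is lower semicomputable, uniformly in $\sigma$
and $\rho$. We can thus search, with no oracle, for a binary string $\rho$ such that
\[
|\rho|=6^k\qquad\text{and}\qquad p(\sigma,\rho)>q_k^{-2}.
\]
Let $\rho_\sigma$ be the first one found; it is undefined if there is none.

Call a node $\tau$ of length $k$ \emph{bad} if $\tau0$ reaches some binary string of
length $6^k$, but $\rho_{L(\tau)}$ is either undefined or not reached by $\tau$.

\begin{claim}\label{cl:bad}
Only finitely many nodes are bad.
\end{claim}

\begin{proof}
Let $|\tau|=k$, write $q=q_k$, and condition on $L(\tau)=\sigma$.
\begin{itemize}
\item Case 1: $\rho_\sigma$ is undefined. Then $\tau0$ reaches each of the $q$ binary
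strings of length $6^k$ with probability at most $q^{-2}$. So $\tau$ is bad with
probability at most $1/q$.
\item Case 2: $\rho_\sigma$ is defined. If $\tau$ is bad, none of its $q^3$ children
reaches $\rho_\sigma$. This has probability at most
$(1-q^{-2})^{q^3}\leq \exp(-q)\leq 1/q$.
\end{itemize}
Thus $\Pr(\tau\text{ is bad})\leq 1/q_{|\tau|}$. The event is a difference of two
$\Sigma^0_1$ events, uniformly in $\tau$, so \eqref{eq:sum} and
Lemma~\ref{lem:bc}(b) apply.
\end{proof}

\begin{claim}\label{cl:generic}
If $G$ is generic and $Y=\Gamma^{L(G)}$ is a real, then $Y$ is not Martin-L\"of
random.
\end{claim}

\begin{proof}
For each $d$, every node has an extension in $\{\tau0:\tau\in T,\ |\tau|\geq d\}$.
By genericity, $G(k)=0$ for infinitely many $k$. For each such $k$, the node
$\tau=G\uh k$ has the property that $\tau0$ reaches $Y\uh 6^k$. If $k$ is large
enough then $\tau$ is not bad, so $\rho_{L(\tau)}$ is defined and $\tau$ reaches it.
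Consequently, for each $d$, every prefix of $G$ has an extension in the $L$-c.e.\ set
\[
\{\tau'\in T : \Gamma^{L(\tau')}\succeq\rho_\sigma
\text{ for some }\sigma\in S\text{ with }|\sigma|\geq d\}.
\]
By genericity, $G$ has a prefix in each of these sets. So $Y$ extends $\rho_\sigma$
for infinitely many $\sigma$.

Let $U_\sigma$ be the set of reals extending $\rho_\sigma$, empty if $\rho_\sigma$ is
undefined. These sets are uniformly $\Sigma^0_1$, and
$\Pr(U_\sigma)\leq 1/q_{|\sigma|}$. By \eqref{eq:sum} and Lemma~\ref{lem:bc}(a), $Y$
is not Martin-L\"of random.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kautz}, $Z$ computes a generic path $G$, and hence $L(G)$. As
$\Gamma$ was arbitrary in Claim~\ref{cl:generic}, $L(G)$ computes no Martin-L\"of
random real. For almost all $k$ we have $L(G)(k)<q_k^4\leq h(k)$ and, by
Claim~\ref{cl:dnc}, $L(G)(k)\neq\phi^X_k(k)$. At each of the finitely many other $k$,
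replace $L(G)(k)$ by an element of $\{0,1\}$ different from $\phi^X_k(k)$. The
resulting function lies in $\DNC^X_h$ and has the same Turing degree as $L(G)$.
\end{proof}

\subsection{Which randomness notion suffices?}

We used 2-randomness only for the events $F_{m,e}$ and ``$\tau$ is bad''. Each of
them is, uniformly, a difference of two $\Sigma^0_1$ events; for $F_{m,e}$, the search
starts but does not end. Moreover, our bounds on their probabilities have a computable
sum. After discarding finitely many, we can therefore group them effectively into
finite unions $D_n$ with $\Pr(D_n)\leq 2^{-n}$. Bienvenu and
Porter~\cite[Theorem 3.1]{BPo} proved that a Demuth random real lies in only finitely
many members of any such sequence of finite unions of differences. So
Theorem~\ref{thm:main} holds with `Demuth random' in place of `2-random', and we
recover their extension as well.

\section{Further results}

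Bienvenu and Patey proved two more separations \cite[Theorems 5 and 6]{BPa}, the
second by means of two nested levels of fireworks. Both follow from the argument above
if we predict a single value of $\Gamma^{L(G)}$ and place the prediction on the
diagonal. Given $\Gamma$, say that $\tau$ \emph{reaches the pair} $(x,v)$ if
$\Gamma^{L(\tau')}(x)=v$ for some node $\tau'\succeq\tau$, and consider the $L$-c.e.\
set
\[
W_\Gamma=\{\tau'\in T : \text{for some }x,\ \Gamma^{L(\tau')}(x)
\text{ and }\phi_x(x)\text{ are defined and equal}\}.
\]
If $G$ has a prefix in $W_\Gamma$, then $\Gamma^{L(G)}$ is not DNC.

\begin{theorem}\label{thm:h0}
For every computable $h_0$ there is a computable $h$ such that, for all $X$, every
$X$-random and 2-random real computes a member of $\DNC^X_h$ that computes no member
of $\DNC_{h_0}$.
\end{theorem}

\begin{proof}
Fix a computable $c$ with $\phi_{c(a,\sigma)}(x)=\phi_a(\langle\sigma,x\rangle)$. The
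set $S_k$ of strings of length $k$ in $S$ depends only on $q_0,\dots,q_{k-1}$. So we
may redefine $q_k$ recursively as the least power of $2$ with
\[
q_k\geq 2^{k+1}|S_k|\qquad\text{and}\qquad
q_k\geq h_0(c(a,\sigma))\ \text{ for all }a\leq k\text{ and }\sigma\in S_k .
\]
Put $h(k)=q_k^4$. Then \eqref{eq:sum}, Lemma~\ref{lem:kautz} and Claim~\ref{cl:dnc}
still hold. It remains to show that if $G$ is generic and $\Gamma^{L(G)}$ is total and
everywhere less than $h_0$, then $G$ has a prefix in $W_\Gamma$.

Define $p(\sigma,(x,v))$ as before. Let $a$ be an index of the program which, on input
$\langle\sigma,x\rangle$ with $\sigma\in S_k$, outputs the first $v<q_k$ found with
$p(\sigma,(x,v))>q_k^{-2}$. For $\tau$ of length $k$, put $x=c(a,L(\tau))$. Call
$\tau$ bad if $\tau0$ reaches $(x,v)$ for some $v<q_k$, but $\phi_x(x)$ is undefined
or $\tau$ does not reach $(x,\phi_x(x))$. Conditioning on $L(\tau)$ fixes $x$, so the
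proof of Claim~\ref{cl:bad} applies, with the $q_k$ pairs $(x,v)$ in place of the $q_k$
binary strings. Thus only finitely many nodes are bad.

Now let $k\geq a$ be large with $G(k)=0$, and let $\tau=G\uh k$. Then $\tau0$ reaches
$(x,v)$ for $v=\Gamma^{L(G)}(x)<h_0(x)\leq q_k$. As $\tau$ is not bad, it has an
extension in $W_\Gamma$. There are infinitely many such $k$, so $G$ has a prefix in
$W_\Gamma$ by genericity.
\end{proof}

To handle all computable bounds at once, we let the path choose the numbers $q_k$.

\begin{theorem}\label{thm:unbounded}
For all $X$, every $X$-random and 2-random real computes a member of $\DNC^X$ that
computes no computably bounded DNC function.
\end{theorem}

\begin{proof}
Let $T$ now consist of all finite sequences $(q_0,i_0)\cdots(q_{k-1},i_{k-1})$ in
which each $q_n\geq2$ is a power of $2$, $q_{n+1}\geq q_n^6$, and $i_n<q_n^3$. Say that
$q$ is \emph{allowed} at $\tau$ if $\tau(q,0)\in T$. In that case the $q^3$ children
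$\tau(q,i)$ form a \emph{family}, and they receive random labels less than $q^4$. The
labelled subtrees at the members of a family are independent and identically
distributed.

We count the nodes at which a given $q$ is allowed. The numbers $q_n$ of such a node
form a set of powers of $2$ in $[2,q^{1/6}]$, which can be chosen in at most $q^{1/6}$
ways. The numbers $i_n$ can then be chosen in at most
$q^{3(1/6+1/36+\cdots)}=q^{3/5}$ ways. So there are at most $q^{4/5}$ such nodes, and
as $q$ ranges over powers of $2$,
\begin{equation}\label{eq:sum2}
\sum_{\tau\in T}\ \sum_{q\text{ allowed at }\tau}\frac1q<\infty .
\end{equation}
Claim~\ref{cl:dnc} follows from \eqref{eq:sum2}, with one event for each family.
Lemma~\ref{lem:kautz} holds with any computably chosen child in place of $\tau0$.

Let $G$ be generic, and let $\Gamma^{L(G)}$ be total and everywhere less than a
computable function $b$. Write $q(\tau,x)$ for the least $q\geq b(x)$ allowed at
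$\tau$. For each $\tau$ and each possible value $\sigma$ of $L(\tau)$, compute an index
$c(\tau,\sigma)$ of the following program. On input $x$, it sets $q=q(\tau,x)$ and
outputs the first $v<q$ found with
\[
\Pr\big(\tau(q,0)\text{ reaches }(x,v)\bigm| L(\tau)=\sigma\big)>q^{-2}.
\]
Given $\tau$, put $x=c(\tau,L(\tau))$, $q=q(\tau,x)$ and $\tau^*=\tau(q,0)$. Call
$\tau$ bad if $\tau^*$ reaches $(x,v)$ for some $v<q$, but $\phi_x(x)$ is undefined or
$\tau$ does not reach $(x,\phi_x(x))$. Conditioning on $L(\tau)$ fixes $x$ and $q$. The
two cases of Claim~\ref{cl:bad}, applied to the family of $\tau^*$, bound the
conditional probability that $\tau$ is bad by $1/q$. By \eqref{eq:sum2} and
Lemma~\ref{lem:bc}(b), only finitely many nodes are bad.

The map $\tau\mapsto\tau^*$ is $L$-computable, so by genericity $\tau^*$ is a prefix of
$G$ for infinitely many $\tau$. For these, $\tau^*$ reaches $(x,v)$ with
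$v=\Gamma^{L(G)}(x)<b(x)\leq q$. Hence almost all of these $\tau$ have an extension in
$W_\Gamma$, and $G$ has a prefix in $W_\Gamma$ by genericity.
\end{proof}

\section{Conclusion}

Randomness serves two purposes in the theorem of Bienvenu and Patey: it supplies values
that avoid the diagonal, and it makes it safe to wait for $\Sigma^0_1$ events. Our proof
keeps the two apart. Claims~\ref{cl:dnc} and~\ref{cl:bad} concern the labelled tree as a
whole, so they remain true however the path depends on the labels. This is why the
fireworks argument is needed only in its original form, with no reference to DNC
functions or to the functionals to be defeated. As a by-product, the bound $h$ drops
from a tower to a double exponential, which we have not tried to optimize.

\end{document}
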